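\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sG}{\mathcal G}
\newcommand{\sT}{\mathcal T}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\Mg}{\mathfrak M_g}
\newcommand{\Mbar}{\overline{\mathfrak M_g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Cyclic covers and $\Sing(\Mbar)$]{A direct approach to spaces of cyclic covers of curves and to the boundary components of $\Sing(\Mbar)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note has two aims. One is a short proof that the cyclic covers of complex curves with a given numerical type form an irreducible family, for smooth curves and any order (Theorem \ref{smooth}), and for stable curves and prime order (Theorem \ref{stable}). The other is to determine, by a direct argument and for every $g\ge2$, the irreducible components of $\Sing(\Mbar)$ which lie in the boundary (Theorem \ref{main}).

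These are the subjects of Theorems 2.4, 4.10 and 4.14 of Catanese's paper \cite{Cat}, which we quote from its arXiv version. The topological content of the smooth case goes back to Nielsen \cite{Nie}; see Edmonds \cite{Edm} for abelian groups, and Pagani and Tommasi \cite{PT} for another treatment. Cornalba \cite{Cor} dealt with prime order and found the components of $\Sing(\Mg)$. Their closures are the components of $\Sing(\Mbar)$ which meet $\Mg$, and we do not return to them. Li \cite{Li} extended Catanese's parameter spaces for stable curves to composite order.

Two observations shorten the proofs. In the smooth case, one identity between transvections carries any monodromy to any other with the same branching, with no normal form and no distinction of cases. In the boundary, the cyclic group $G$ fixes the branches of the nodes. Since the stabilizer of a point on a smooth curve is cyclic, this forces the other automorphisms to normalize $G$, and they can then be read off from a general pointed curve. So we need neither Cornalba's classification nor the estimates on normalizers on which \cite{Cat} relies, and we do not use the structure theory of cyclic covers.

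The list in \cite[Theorem 4.14]{Cat} needs correction, and what we prove is the corrected statement. For instance, the curves having an elliptic tail with $j=1728$ form a component which is absent from that list, and some loci on the list are not components. Remark \ref{compare} gives the details.

Maximal pairs, their numerical types, the gluing construction of section 3 and the reduction to automorphisms supported on one component are taken from \cite{Cat}. The local study of $\Mbar$, including the role of elliptic tails, follows Harris and Mumford \cite{HM}. The argument with transvections adapts the classical proof that they generate a symplectic group \cite[Chapter III]{Art}.

Section 1 collects facts on deformations. Sections 2 and 3 prove irreducibility. Section 4 states the classification and proves it for $g\ge4$. Section 5 treats $g=2,3$, where there are additional reflections.

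\section{Automorphisms and deformations of stable curves}

Let $C$ be a stable curve of genus $g\geq 2$, and put $A=\Aut(C)$ and $V=\Ext^1(\Omega^1_C,\mathcal O_C)$. We use the following standard facts (\cite[\S1]{DM}, \cite[Chapters XI, XII]{ACG}).

The base of the Kuranishi family is an invariant neighbourhood of $0$ in the representation $V$; we denote it again by $V$. The fibre over $v$ has automorphism group the stabilizer $A_v$, and $V/A$ is a neighbourhood of $[C]$ in $\Mbar$. For a node $x$, let $L_x$ be the tensor product of the tangent lines to its two branches. There is an equivariant submersion $V\to\bigoplus_xL_x$ whose $x$-component vanishes exactly where the node $x$ persists.

The deformations of a pair $(C,\si)$, $\si\in A$, are parametrized by the fixed space $V^\si$. Taking invariants in the submersion, we see that $x$ disappears at a general point of $V^\si$ if and only if its stabilizer in $\langle\si\rangle$ acts trivially on $L_x$. We then say that $\si$ \emph{smooths} $x$. The pair is \emph{maximal} if $\si$ smooths no node.

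The stack of pairs is finite over the stack of stable curves \cite[Theorem 1.11]{DM}, and it is smooth, with charts $V^\si$. Hence the connected component of $(C,\si)$ is irreducible, and its image
$$Z(C,\si)\subset\Mbar$$
is closed and irreducible of dimension $\dim V^\si$. The maximal pairs in a component are those with the fewest nodes. They form a dense Zariski open, hence connected, subset.

\begin{lemma}\label{nodes}
If $\si$ exchanges the branches of a node $x$ and $\si^2=1$ near $x$, then $\si$ smooths $x$. If $\si$ has prime order, it fixes both branches of every node which it does not smooth.
\end{lemma}

\begin{proof}
In the first situation $\si(z_1,z_2)=(z_2,z_1)$ in suitable coordinates, so $\si$ acts trivially on $L_x$. If $\si$ has prime order and moves $x$, the stabilizer of $x$ is trivial; if it exchanges the branches, its order is $2$.
\end{proof}

\begin{lemma}\label{general}
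Let $Y$ be a general smooth curve of genus $q$ and $B$ a general set of $n\ge1$ points on it, with $2q-2+n>0$. Only the identity of $Y$ preserves $B$, except for the following values of $(q,n)$, where the group preserving $B$ is as shown:
$$\begin{array}{ll}
(0,3): \mathfrak S_3, & (0,4): \text{generated by the double transpositions},\\
(1,1): \{\pm1\},\quad & (1,2): \text{of order two, exchanging the points}.
\end{array}$$
\end{lemma}

\begin{proof}
For $q\ge2$, the points lie in distinct free orbits of the finite group $\Aut(Y)$. For $q=1$, the automorphisms are $z\mapsto\pm z+c$, and distinct ordered pairs of distinct points of $B$ have distinct differences. So an automorphism preserving $B$ fixes every such pair or reverses every such pair. For $q=0$ the cases $n=3,4$ are classical. If $n\ge5$, no two four-element subsets of $B$ are projectively equivalent, so each is preserved and $B$ is fixed pointwise.
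\end{proof}

A \emph{tail} is a component $E$ of arithmetic genus one meeting the rest of $C$ in one point. Its involution fixing that point, extended by the identity, is denoted by $t_E$. These involutions generate a subgroup $T\subset A$. We call $\si$ a \emph{reflection} if $V^\si$ has codimension one.

\begin{lemma}\label{reflections}
Let $g\ge3$.
\begin{enumerate}
\item $A$ acts faithfully on $V$. Its reflections are the $t_E$ and, for $g=3$, at most one more element $\iota$, characterized by the fact that $(C,\iota)$ deforms to a smooth curve with its hyperelliptic involution.
\item The normal subgroup $R$ generated by the reflections is an elementary abelian $2$-group, equal to $T$ if $g\geq4$.
\item Suppose that $\rho\in R$ fixes a node $x$ which does not attach a tail. Then $\rho$ is the identity near $x$ or exchanges its branches. In both cases it acts trivially on $L_x$.
\end{enumerate}
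\end{lemma}

\begin{proof}
The pairs listed in (1) form closed families of dimension $3g-4$. Conversely, let $\si$ have order $d>1$, with $\dim V^\si\ge3g-4$. We may take $(C,\si)$ general in its component. If $C$ is singular, it is general in a boundary divisor, and $\si=t_E$ by Lemma \ref{general}. If $C$ is smooth, the invariants in $V^*=H^0(2K_C)$ map $C/\langle\si\rangle$ onto a nondegenerate curve in $\PP^r$, with $r\ge3g-5$. This curve has degree at least $r$, so
$$4g-4\ge d(3g-5).$$
Thus $g=3$, $d=2$, equality holds, and $C/\langle\si\rangle$ is a rational normal curve.

Such an involution $\iota$ acts as $-1$ on $H^0(\omega_C)$, also when $C$ is singular. The group $A$ acts faithfully on $\mathrm{Pic}^0(C)$ \cite[Theorem 1.13]{DM}, hence on $H^0(\omega_C)$. So $\iota$ is unique and central. As distinct tails are disjoint, (1) and (2) follow.

In (3), if $x$ is the node of a singular tail $E$, then $\rho$ acts on $E$ as $1$ or $t_E$, and $t_E$ exchanges the branches. Otherwise $\rho$ equals $1$ or $\iota$ near $x$. In the latter case $g=3$, so $x$ is nonseparating and some section of $\omega_C$ has nonzero residues at $x$. Since $\iota$ changes their sign, it exchanges the branches.
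\end{proof}

\section{Cyclic covers of smooth curves}

Let $\ga$ be an automorphism of order $d$ of a smooth connected projective curve $X$. Let $Y=X/\langle\ga\rangle$ have genus $h$, and let $B=\{b_1,\dots,b_k\}$ be the branch set. Put $H=H_1(Y\setminus B,\ZZ)$ and let $c_j\in H$ be the class of a small loop around $b_j$. By Riemann's existence theorem, $(X,\ga)$ amounts to $(Y,B)$ together with a surjection $\psi:H\to\ZZ/d$ whose \emph{local monodromies} $m_j=\psi(c_j)$ are nonzero.

\begin{defin}
The \emph{datum} of $(X,\ga)$ is $(h;m_1,\dots,m_k)$. A datum is \emph{admissible} if $2h-2+k>0$, the $m_j$ are nonzero with sum zero, and they generate $\ZZ/d$ when $h=0$.
\end{defin}

The datum is admissible whenever $X$ has genus at least two. Given the $m_j$, this genus and $h$ determine each other by Hurwitz' formula. The numerical type of $(X,\langle\ga\rangle)$ is the datum up to renumbering and multiplication by a unit of $\ZZ/d$.

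\begin{prop}\label{twists}
Two surjections $\psi,\psi':H\to\ZZ/d$ which agree on all the $c_j$ differ by an orientation preserving homeomorphism of $Y$ fixing $B$ pointwise.
\end{prop}

\begin{proof}
Let $N$ be the span of the $c_j$. The intersection form on $H$ comes from the unimodular form on $H/N=H_1(Y,\ZZ)$, so $\psi'=\psi+\langle\,\cdot\,,v\rangle$ for some $v\in H$. A vector space is not the union of two proper subspaces. Applying this modulo each prime dividing $d$, and then the Chinese remainder theorem, we find $u\in H$ such that $\psi(u)$ and $\psi'(u)$ are units. Rescale $u$ so that $\psi'(u)=1$, and choose $n$ so that $w=v+nu$ has $\psi(w)=1$. Writing $\tau_w(x)=x+\langle x,w\rangle w$, we obtain
$$\psi'\circ\tau_u^{\,n}=\psi+\langle\,\cdot\,,w\rangle=\psi\circ\tau_w .$$

It remains to realize each transvection $\tau_w$, $w\in H$, by a homeomorphism. If $w\in N$ then $\tau_w=1$. Otherwise $w\in\ZZ c+N$ for a simple closed curve $c$ in $Y\setminus B$, because primitive classes on a closed surface are represented by simple curves \cite[Proposition 6.2]{FM}. So $\tau_w$ is one of the maps
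$$x\mapsto x+\langle x,c\rangle y,\qquad y\in\ZZ c+N,$$
and these compose by adding the vectors $y$. A Dehn twist about $c$ gives $y=c$. A twist about the curve obtained by sliding $c$ across $b_j$ gives $y=c\pm c_j$. These vectors generate $\ZZ c+N$.
\end{proof}

\begin{theo}\label{smooth}
The pairs $(X,\ga)$ with a given admissible datum, and with numbered branch points, are exactly the fibres of a holomorphic family over the Teichm\"uller space $\sT_{h,k}$, a connected complex manifold of dimension $3(h-1)+k$. If their genus $g$ is at least two, their image in $\Mg$ is closed and irreducible of the same dimension.
\end{theo}

\begin{proof}
By admissibility there is a surjection $\psi$ with the given local monodromies on a reference surface. As $\sT_{h,k}$ is contractible, its universal pointed curve is topologically a product. So $\psi$ defines a cyclic cover of it, branched along the $k$ sections. By Proposition \ref{twists}, the quotient of any pair with the given datum can be marked so that its monodromy is $\psi$. Hence every such pair is a fibre.

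The datum is locally constant in families, as one sees by linearizing the stabilizers of points. So our pairs are precisely the smooth pairs in one component of the stack of pairs, and their image is $Z(X,\ga)\cap\Mg$. The fibres of $\sT_{h,k}\to\Mg$ are countable, which gives the dimension.
\end{proof}

\section{Cyclic covers of stable curves}

Let $(C,\ga)$ be a maximal pair with $\ga$ of prime order $p$. By Lemma \ref{nodes}, $\ga$ fixes all branches of nodes, so it preserves all components. Call a component \emph{passive} if $\ga$ is the identity on it, and \emph{active} otherwise. Label a branch by $0$ if it is passive, and by its local monodromy $m$ if it is active. In the second case $\ga^m$ acts on its tangent line by $e^{2\pi i/p}$. Maximality therefore says that the two labels at a node never add up to zero. In particular the passive components are smooth and pairwise disjoint.

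\begin{defin}
The \emph{numerical type} $\sG$ of $(C,\langle\ga\rangle)$ consists of the dual graph with its genera and labels, and of the data of the normalized active components. It is taken up to isomorphism and multiplication by a unit of $\ZZ/p$.

A stable graph of genus $g$ decorated in this way is \emph{admissible} if some vertex is active, no edge has labels with sum zero, and each active vertex carries an admissible datum of the right genus, in which the labels of its half-edges occur as distinct entries.
\end{defin}

\begin{theo}\label{stable}
The pairs of a given admissible type $\sG$ are parametrized by a nonempty connected complex manifold $\sT_\sG$. Its image in $\Mbar$ is locally closed of the same dimension. The closure $Z_\sG$ of the image consists of the curves with an automorphism that deforms to one of type $\sG$. If $\sG$ has an edge and $Z_\sG$ is a divisor, then $p=2$ and $\ga$ is the involution of a tail.
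\end{theo}

\begin{proof}
Take the family of Theorem \ref{smooth} for each active vertex, and the universal pointed curve over Teichm\"uller space for each passive one. Let $\sT_\sG$ be the product of their bases. As $p$ is prime, each branch point has a single preimage, so the graph tells us unambiguously how to glue. The resulting family consists of all pairs of type $\sG$, and $\sT_\sG\to\Mbar$ has countable fibres.

The type is locally constant on maximal pairs. So these pairs are exactly the maximal pairs of one component of the stack of pairs. Hence $Z_\sG=Z(C,\ga)$, and the image of $\sT_\sG$ is the open subset where the number of nodes is least.

If $Z_\sG$ is a boundary divisor, Lemma \ref{general} shows that each active component is a tail $E$, on which $\ga=t_E$. There is only one node, and the involutions of two tails meeting there would smooth it. So $\ga=t_E$.
\end{proof}

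\section{The components of $\Sing(\Mbar)$ in the boundary}

We recall the theorem of Chevalley, Shephard and Todd (\cite{Che}, \cite{ST}): the quotient of a complex vector space by a finite linear group is smooth at the origin if and only if the group is generated by reflections. Until Theorem \ref{main} we assume $g\ge3$.

\begin{lemma}\label{criterion}\leavevmode
\begin{enumerate}
\item If $[C]$ is a general point of a component $Z$ of $\Sing(\Mbar)$, then $A\ne R$, and for every $\si\in A\setminus R$ the pair $(C,\si)$ is maximal and $Z=Z(C,\si)$.
\item If $C$ is any stable curve, $\ga\in A\setminus R$, and $V^\si\subset V^\ga$ for all $\si\in A\setminus R$, then $Z(C,\ga)$ is a component of $\Sing(\Mbar)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A_v\not\subset R$, then $A_v$ is not generated by reflections. If $A_v\subset R$, then $V/A$ is isomorphic near $v$ to the smooth space $V/R$. So the singular locus of $V/A$ is the image of $\bigcup_{\si\notin R}V^\si$. This gives (2), and $A\neq R$ in (1).

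In (1), $[C]$ lies on no other component, so $Z(C,\si)\subset Z$. Moreover $|A|$ and the number of nodes take at $[C]$ their least values on $Z$. The first fact shows that the germ of $Z$ lies in the image of $V^A\subset V^\si$. The second shows that $(C,\si)$ is maximal.
\end{proof}

\begin{prop}\label{one}
Let $[C]$ be a general point of a component of $\Sing(\Mbar)$. Then some $\ga\in A\setminus R$ fixes all branches of nodes and is the identity on all components of $C$ but one. It can be chosen of prime order, or else of order $4$ with $\ga^2\in R$.
\end{prop}

\begin{proof}
Take $\si\in A\setminus R$ of least order. All proper subgroups of $\langle\si\rangle$ lie in the elementary abelian $2$-group $R$. So the order is prime, or it is $4$ and $\si^2\in R$. By Lemma \ref{criterion}, no element outside $R$ smooths a node.

We claim that $\si$ fixes all branches. For prime order this is Lemma \ref{nodes}, so let the order be $4$. If $\si$ moves a node $x$, then $\si^2$ must fix $x$ and act as $-1$ on $L_x$. By Lemma \ref{reflections}(3), $x$ attaches a tail $E$. But then $\si t_E\notin R$ smooths $x$, since it moves $x$ and its square $\si^2t_{\si^{-1}(E)}t_E$ acts trivially on $L_x$. If $\si$ exchanges the branches of $x$, then $x$ does not attach a tail. So $\si^2=1$ near $x$ by Lemma \ref{reflections}(3), and $\si$ smooths $x$. This proves the claim.

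Hence $\si$ is the product of its restrictions to the components, each extended by the identity. Let $\ga$ be a factor outside $R$. By minimality it has the same order as $\si$.
\end{proof}

For $j=0,1728$, let $Z_j$ be the closure of the locus of curves formed by a smooth curve of genus $g-1$ and a tail of invariant $j$. If the active component of $\ga$ in Proposition \ref{one} is a tail, then $\ga$ has order $3$ or $4$, and $Z(C,\ga)$ is $Z_0$ or $Z_{1728}$. For $g\ge4$ this covers the case of order $4$, since then $\ga^2\in T$. We turn to the other pairs of prime order.

\begin{defin}\label{exceptional}
An admissible type is \emph{simple} if it has an edge and exactly one active component, which is not a tail. We then write $X$ for the normalization of that component, $P_1,\dots,P_k\in X$ for the fixed points of $\ga$, and $S\ne\emptyset$ for the set of those lying over nodes.

A \emph{bridge} is a passive component of genus one with exactly two nodes on it. Two of the $P_j$ form a \emph{symmetric pair} if neither is in $S$, or they are glued to each other, or they are joined by a bridge.

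A simple type is \emph{exceptional} if, for some numbering and some generator, the datum of $X$ is in the table
$$\begin{array}{l|l|c}
\text{datum}&\pi&\text{genus of }X\\ \hline
(0;1,1,-2)&(12)&(p-1)/2\\
(0;1,a,a^2)&(123)&(p-1)/2\\
(1;1,-1)&(12)&p\\
(0;1,-1,a,-a)\ \text{ or }\ (0;1,1,-1,-1)&(12)(34)&p-1
\end{array}$$
and one of the following holds:
\begin{enumerate}
\item[(a)] $\pi$ has order two and each of its $2$-cycles is a symmetric pair;
\item[(b)] one passive rational component passes through all the $P_j$;
\item[(c)] $k=4$, $P_1$ is glued to $P_3$, and $P_2$ is glued to $P_4$.
\end{enumerate}
\end{defin}

\begin{prop}\label{aut}
Let $(C,\ga)$ be general of a simple type, and $G=\langle\ga\rangle$. Then $A$ permutes the $P_j$, with kernel $G\times T$. If the type is not exceptional, $A=G\times T$. If it is exceptional, $\pi$ is induced by an element of $A$ of the same order as $\pi$.
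\end{prop}

\begin{proof}
We have $k\ge2$, since $S\neq\emptyset$ and $\sum m_j=0$. Also $X$ is not rational, since two fixed points would not suffice for stability. A passive component other than a $3$-pointed line has moduli, which vary independently of the other components. So every $\si\in A$ preserves each such component, and hence it preserves $X$ and $S$.

Both $G$ and $\si G\si^{-1}$ fix $S$ pointwise, and the stabilizer in $\Aut(X)$ of a point is cyclic. Therefore $\si G\si^{-1}=G$ on $X$. So $\si$ induces a permutation $\pi$ of the $P_j$, with
\begin{equation}\label{unit}
m_{\pi(j)}=r\,m_j\quad\text{for some }r\in(\ZZ/p)^*\text{ and all } j,
\end{equation}
and it descends to the general pointed curve $(Y,B)$. We apply Lemma \ref{general} to $Y$ and to the passive components. If $\pi=1$, it gives $\si\in G\times T$.

If $\pi\ne1$, it gives $(h,k)=(0,3)$, $(1,2)$ or $(0,4)$, with $\pi$ a double transposition in the last case. Solving \eqref{unit} together with $\sum m_j=0$ yields the table. There is now at most one $3$-pointed line, so $\si$ preserves every component. A passive component through a point moved by $\pi$ is a bridge or is rational. If it is rational we are in case (b), since a double transposition preserves no set of three points. Otherwise each moved point of $S$ lies on a bridge or is glued to another $P_j$. This rules out a $3$-cycle. Either $\pi$ exchanges two glued pairs, which is (c), or (a) holds.

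Conversely, let the type be exceptional. Then $\pi$ is induced by an automorphism $\varphi$ of $Y$ of the same order, and $\psi\circ\varphi_*$ is a unit multiple of $\psi$. For $h=0$ this follows from \eqref{unit}. For $h=1$ we have $\varphi_*=-1$, because $(Y\setminus B)/\langle\varphi\rangle\cong\CC$. So $\varphi$ lifts to $X$. It has a fixed point outside $B$, and the lift fixing a point above it has the same order as $\varphi$. By Lemma \ref{general} this lift extends to $C$ with the same order.
\end{proof}

\begin{theo}\label{main}
Let $g\ge2$. The irreducible components of $\Sing(\Mbar)$ which do not meet $\Mg$ are $Z_0$, $Z_{1728}$ and the following loci. All of them are distinct.
\begin{enumerate}
\item For $g\ge3$: the $Z_\sG$ such that $\sG$ is simple, is not exceptional, and has no tail if $p=2$.
\item For $g=3$, in addition: the $Z_\sG$ with $\sG$ exceptional of kind \textup{(a)} and $p$ odd; and the closures of two families obtained from a cyclic cover $X\to\PP^1$ of degree $4$ by attaching tails at totally ramified points. In one the datum is $(0;1,1,2)$ and there are two tails. In the other it is $(0;1,3,2,2)$ and there is one tail.
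\item For $g=2$: two points, obtained from an elliptic curve by identifying two fixed points of an automorphism of order $3$, respectively $4$.
\end{enumerate}
\end{theo}

\begin{proof}
We assume $g\ge3$. Genus two, and two points concerning genus three, are left to the next section.

For the general curve of $Z_0$ or $Z_{1728}$, Lemma \ref{general} gives $A=\ZZ/6$ or $\ZZ/4$, with $|R|=2$; let $\ga$ have order $3$ or $4$ respectively. For a locus in (1), Proposition \ref{aut} and Lemma \ref{reflections} give $A=G\times T$ and $R=T$, where $T=1$ if $p=2$. In all these cases $\ga$ lies outside $R$ and is a power of every element of $A\setminus R$. By Lemma \ref{criterion}(2) the loci are components. They are distinct because the general curve determines $\langle\ga\rangle$: it is $A$ if $A$ is a $2$-group, and the odd part of $A$ otherwise.

Conversely, let $Z\neq Z_0,Z_{1728}$ be a component in the boundary, and take $(C,\ga)$ from Proposition \ref{one}. Apart from the case of order $4$ in genus three, $Z=Z_\sG$ for a simple type $\sG$. If $p=2$ and $E$ is a tail, then $\ga t_E\notin R$ smooths the node attaching $E$, contrary to Lemma \ref{criterion}(1).

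Suppose that $\sG$ is exceptional and $g\ge4$. Let $\si$ be an element of prime order inducing $\pi$. It is nontrivial on $X$, so it is not in $R=T$. By Lemmas \ref{criterion}(1) and \ref{nodes} it fixes $S$ pointwise. So the datum is $(0;1,1,-2)$ and $S=\{P_3\}$. Then $X$ is the curve $y^p=x^2-1$, and $\si$ is its hyperelliptic involution $x\mapsto-x$. The pair $(X,\si)$ has moduli, while $(X,\ga)$ has none. Hence $\dim Z(C,\si)>\dim Z$, again contrary to Lemma \ref{criterion}(1).
\end{proof}

\begin{rem}\label{compare}
Already for $g\ge4$, Theorem \ref{main} differs from \cite[Theorem 4.14]{Cat} in four ways.
\begin{enumerate}
\item $Z_{1728}$ is missing there. The only automorphism of prime order of its general curve is $t_E$, which that statement excludes.
\item A passive component is required there, but it need not exist. For example, take $p=3$ and the datum $(0;1,1,1,1,-1)$, and glue $P_1$ to $P_2$. This gives a component in genus four.
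\item For $p=2$, passive tails are allowed there. Such a locus lies in the larger locus $Z(C,\ga t_E)\subset\Sing(\Mbar)$.
\item Only two exceptions are listed there. Case II-a is an instance of (a). Case II-b requires two passive components to be isomorphic; this fails for the general curve of its type, and the type does give a component.
\end{enumerate}
\end{rem}

\section{Genus two and three}

We complete the proof of Theorem \ref{main}.

\medskip\noindent
{\bf Genus three, exceptional types.}
A glued pair adds $1$ to the genus of $X$, a bridge adds $2$, and the rational curve in (b) adds $k-1$. Also, glued points cannot have opposite labels. The table therefore leaves two possibilities.

In the first, $X$ is elliptic and $C$ is the union of $X$ with a bridge ($p=2$) or with a $3$-pointed line ($p=3$). A translation of order $p$ permutes $S$ cyclically and extends to an automorphism of order $p$ of $C$, which smooths the nodes. It is not in $R$, since there are no tails and it preserves the holomorphic form on $X$. So $Z_\sG$ is not a component.

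In the second, the type is of kind (a) with $p$ odd, and $X$ is $y^p=x^2-1$ or $y^3=(x^2-1)/(x^2-\lambda)$, the latter with one glued pair. The only nontrivial permutation induced by $A$ is $\pi$, which comes from $x\mapsto-x$. Extend this map by the involution of the tail or bridge, if there is one. The extension smooths all nodes and acts as $-1$ on $H^0(\omega_C)$, so it is $\iota$. Hence $A=G\times R$. As before, $Z_\sG$ is a component, and it determines $\sG$.

\medskip\noindent
{\bf Genus three, order four.}
Let $\ga$ in Proposition \ref{one} have order $4$, with an active component $X$ that is not a tail. Then $\ga^2=\iota$ on $X$. By Lemma \ref{reflections}(3) every node on $X$ attaches a tail, so $X$ is smooth. The involution induced by $\ga$ on $X/\langle\iota\rangle\cong\PP^1$ has two fixed points, so there are one or two tails. Hurwitz' formula now gives the two data in the theorem. By Theorem \ref{smooth} each yields one irreducible family; for the second datum, inverting $\ga$ exchanges the roles of its two fixed points.

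Conversely, take a general curve in either family. An automorphism preserves each tail, so it fixes the attaching points. It therefore commutes with $\ga$ on $X$, and it induces the identity on $Y$ by Lemma \ref{general}. So $A=\langle\ga\rangle\times T$, and $R=\langle\ga^2\rangle\times T$ because $\ga^2\prod_E t_E=\iota$. An element $\si=\ga^{\pm1}t$, $t\in T$, smooths no node. Thus $T$ acts trivially on $V^\si$, and $V^\si\subset V^\ga$. By Lemma \ref{criterion}(2) we obtain two components. They differ from each other in their dual graphs, and from the earlier ones in having an automorphism of order $4$ on a component that is not a tail.

\medskip\noindent
{\bf Genus two.}
Suppose first that $C$ is a union of two tails. If neither has $j=0$ or $1728$, then $A$ is generated by their involutions and possibly an involution exchanging them. All these are reflections, so $[C]$ is a smooth point. If one tail has $j=0$ or $1728$ and the other is general, then $A$ acts on $V$ through the group generated by $\mathrm{diag}(\zeta^2,1,\zeta)$, with $\zeta$ of order $6$ or $4$. So $[C]$ is a singular point. Hence $Z_0$ and $Z_{1728}$ are curves of singular points in a normal threefold, and so they are components.

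Any other singular $C$ is irreducible or consists of two lines meeting in three points. An involution is then nontrivial on every component, so it smooths all nodes. It deforms to a hyperelliptic or bielliptic involution, and so by Theorem \ref{smooth} it acts on $V$ trivially or as a reflection.

If $C$ has three nodes, $A=\mathfrak S_3\times\ZZ/2$. If it has two, $A$ is the Klein group or the dihedral group of order $8$. These groups are generated by involutions, so $[C]$ is a smooth point.

If $C$ has one node, it arises from an elliptic curve by identifying two points $P,Q$. The hyperelliptic involution $z\mapsto P+Q-z$ acts trivially on $V$. So $V/A=V/K$, where $K$ is the cyclic group fixing $P$ and $Q$, of order at most $4$. For $|K|\le2$ the point $[C]$ is smooth. There is one curve with $|K|=3$ and one with $|K|=4$. For each, a generator has three branch points on $\PP^1$ and does not smooth the node, so it fixes only $0\in V$. Thus $K$ does not act as a reflection group, while all its proper subgroups do. These two curves are isolated singular points. \qed

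\begin{thebibliography}{ACG}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. A. Griffiths, \emph{Geometry of algebraic curves II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[Art]{Art} E. Artin, \emph{Geometric algebra}, Interscience, 1957.

\bibitem[Cat]{Cat} F. Catanese, \emph{Irreducibility of the space of cyclic covers of algebraic curves of fixed numerical type and the irreducible components of $\Sing(\Mbar)$}, arXiv:1011.0316.

\bibitem[Che]{Che} C. Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. 77 (1955), 778--782.

\bibitem[Cor]{Cor} M. Cornalba, \emph{On the locus of curves with automorphisms}, Ann. Mat. Pura Appl. (4) 149 (1987), 135--151; erratum, 187 (2008), 185--186.

\bibitem[DM]{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[Edm]{Edm} A. L. Edmonds, \emph{Surface symmetry I}, Michigan Math. J. 29 (1982), 171--183.

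\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[HM]{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem[Li]{Li} B. Li, \emph{Cyclic covers of stable curves and their moduli spaces}, arXiv:1804.09884.

\bibitem[Nie]{Nie} J. Nielsen, \emph{Die Struktur periodischer Transformationen von Fl\"achen}, Math.-fys. Medd. Danske Vid. Selsk. 15 (1937), no. 1.

\bibitem[PT]{PT} N. Pagani, O. Tommasi, \emph{The orbifold cohomology of moduli of genus 3 curves}, arXiv:1103.0151.

\bibitem[ST]{ST} G. C. Shephard, J. A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.

\end{thebibliography}

\end{document}
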